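\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}_{\alpha}}
\newcommand{\Et}{\mathbb{E}_{\tau}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\allowdisplaybreaks

\begin{document}
\title{On the First Four Derivatives of Rényi Entropy along the Heat Flow: A Simpler Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wu, Yu, and Guo showed that the first four time derivatives of the Rényi entropy along the heat flow alternate in sign when the order $\alpha$ lies in certain intervals. Their proof uses semidefinite programming, curve-fitting, and root counting by computer. We give a proof that can be checked by hand. Adding a constant to a solution of the heat equation gives another solution, and averaging over this constant carries a sum-of-squares identity from one order $\alpha_0$ to every order in $(\alpha_0,2)$. The fourth derivative thus needs only one such identity. The intervals also become slightly larger.
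\end{abstract}

\section{Introduction}

Consider a real random variable $X$ and an independent $Z\sim\mathcal N(0,1)$. If $\varphi_t$ denotes the density of $\sqrt t Z$, then $X+\sqrt tZ$ has density $p(x,t)=\mathbb E[\varphi_t(x-X)]$. Writing $p_j:=\partial_x^jp$, this density solves the heat equation
\[
\partial_tp=\tfrac12p_2 .
\]
Its Rényi entropy of order $\alpha$ is
\[
h_\alpha(p):=\frac1{1-\alpha}\log\int p^\alpha\,dx ,
\]
with $h_1(p):=-\int p\log p\,dx$ and $h_\infty(p):=-\log\sup_xp$. We are interested in the pairs $(k,\alpha)$ for which $(-1)^{k-1}\partial_t^kh_\alpha(p)\ge0$ for every $X$.

For $\alpha=1$, the cases $k=1,2$ are classical \cite{McKean}. Cheng and Geng \cite{CG} settled $k=3,4$ by sums of squares, and Gu and Sellke \cite{GS} found a counterexample for $k=5$. Hung \cite{Hung} studied the Tsallis entropy $(\int p^\alpha dx-1)/(1-\alpha)$, building on the systematic integration by parts of Jüngel and Matthes \cite{JM}. The Rényi entropy is harder, since the logarithm creates products of integrals. It was treated for $k\le4$ by Wu, Yu, and Guo \cite{WYG}. More recently, Sun \cite{Sun} and Wu and Yu \cite{WY} obtained second-order results in higher dimensions. For $k=3,4$ we know of no proof other than the one in \cite{WYG}.

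\textbf{Convention:} As in \cite{WYG}, ``$t>0$'' means $0<t<t_\alpha$, where $t_\alpha$ is the supremum of the times at which $h_\alpha(p)$ is finite.

\subsection{Our Contributions}

We reprove the main theorem of \cite{WYG}, using none of its lemmas.
\begin{enumerate}
\item For $k=4$, the proof in \cite{WYG} builds a $10\times10$ matrix from $42$ fitted polynomials of degree six in $\alpha$, and checks its leading minors by computer. We use two squares with eight numerical constants, at a single order $\alpha_0$. The other orders are reached by averaging over the shifted solutions $p+s$. For $\alpha>1$, the variance created by this averaging controls the product terms.
\item For $k=3$, the proof in \cite{WYG} has three cases, two of them curve-fitted, and also relies on the fourth-order result. We use one square and the Cauchy--Schwarz inequality.
\item The right endpoint $1.76$ increases to $2$ for $k=3$, and to $16/9$ for $k=4$.
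\end{enumerate}

Several ingredients come from earlier work. Our fourth-order squares are modelled on those of Cheng and Geng \cite{CG} for $\alpha=1$. The third-order square generalizes theirs and already appears in \cite{WYG}; see also \cite{Hung}. For $\alpha=1$, the Cauchy--Schwarz step in Section~\ref{sec:3} is the log-convexity of Fisher information due to Ledoux, Nair, and Wang \cite{LNW}. The second-order argument is close to those of \cite{WYG,Sun}. The averaging is Euler's beta integral, that is, the classical Stieltjes representation of a power function. We are not aware of an earlier use of it in this problem.

\subsection{Organization}

Section~\ref{sec:main} states the theorem and Section~\ref{sec:pre} sets up the calculus. Sections~\ref{sec:1}--\ref{sec:3} treat the first three derivatives. Section~\ref{sec:4} contains the lemmas for the fourth derivative, whose sign is determined in Section~\ref{sec:proof}. Two routine proofs are given in the appendices.

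\section{Main Results}\label{sec:main}

Let $\beta_0\approx0.389$ be the real root of the increasing cubic $9\alpha^3-12\alpha^2+29\alpha-10$.

\begin{thm}\label{thm:main}
For every $X$ and $t>0$:
\begin{enumerate}
\item $\partial_th_\alpha(p)\ge0$ if $\alpha\in(0,\infty]$;
\item $\partial_t^2h_\alpha(p)\le0$ if $\alpha\in(0,3]$;
\item $\partial_t^3h_\alpha(p)\ge0$ if $\alpha\in[\beta_0,2]$;
\item $\partial_t^4h_\alpha(p)\le0$ if $\alpha\in[0.93,16/9]$.
\end{enumerate}
\end{thm}

For $\alpha=\infty$, Statement 1 means that $h_\infty(p)$ is nondecreasing. Since $16/9>1.76$, Theorem~\ref{thm:main} contains \cite[Theorem 1]{WYG}.

\section{Notations and Preliminaries for Proofs}\label{sec:pre}

Fix $\alpha\in(0,\infty)$. Primes denote $x$-derivatives. Put $\bar p_j:=p_j/p$ and
\[
\lambda:=\frac1\alpha,\qquad\gamma:=\frac{1-\lambda}2,\qquad u:=-\alpha\log p,\qquad(a,b,c,d):=(u',u'',u''',u'''').
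\]
For a polynomial $f$ in $u',u'',\dots$, let
\[
\la f\ra:=\int fp^\alpha\,dx,\qquad S:=\la1\ra,\qquad\E[f]:=\la f\ra/S .
\]
The following lemma, proved in Appendix~\ref{app:dom}, justifies all differentiations under $\int dx$. It also rules out boundary terms, because $\int g'dx=0$ whenever $g$ and $g'$ are integrable.

\begin{lem}\label{lem:dom}
If $M$ is a polynomial in $\bar p_1,\bar p_2,\dots$, then, locally uniformly in $t>0$, $p^\alpha|M|$ is dominated by an integrable function of $x$.
\end{lem}

Our calculus consists of two rules.

\begin{lem}\label{lem:rules}
Let $\D:=\partial_t-\frac12\partial_x^2+\lambda a\partial_x$. Then
\begin{equation}\label{eq:rules}
\la f'\ra=\la af\ra,\qquad\frac d{dt}\la f\ra=\la\D f+\gamma(a^2-2b)f\ra .
\end{equation}
Moreover, $\D a=0$, $\D b=-\lambda b^2$, $\D c=-3\lambda bc$, and $\D(fg)=f\D g+g\D f-f'g'$.
\end{lem}
\begin{IEEEproof}
Since $p^\alpha=e^{-u}$, the first rule is integration by parts. It gives $\la f''\ra=\la af'\ra=\la(a^2-b)f\ra$. The heat equation reads $\partial_tu=\frac12(b-\lambda a^2)$, so
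\[
\frac d{dt}\la f\ra=\la\D f+\tfrac12f''-\lambda af'+\tfrac12(\lambda a^2-b)f\ra=\la\D f+\gamma(a^2-2b)f\ra .
\]
Differentiating the equation for $u$ once, twice, and three times in $x$ gives $\D a$, $\D b$, and $\D c$. The last formula is the Leibniz rule.
\end{IEEEproof}

Write $f\sim g$ if $f-g=r'-ar$ for a polynomial $r$ whose monomials have degree at least two. Write $f\succeq g$ if $f-g$ is equivalent in this sense to a pointwise nonnegative polynomial. These relations do not involve $\alpha$. We use the following instances without comment:
\begin{align*}
a^{n+1}&\sim na^{n-1}b\quad(n\ge2), & ac&\sim a^2b-b^2,\\
abc&\sim\tfrac12(a^2b^2-b^3), & a^3c&\sim a^4b-3a^2b^2,\\
bd&\sim abc-c^2, & a^2d&\sim a^3c-2abc,\\
ab^2c&\sim\tfrac13(a^2b^3-b^4), & a^3bc&\sim\tfrac12(a^4b^2-3a^2b^3),\\
a^5c&\sim a^6b-5a^4b^2, & acd&\sim\tfrac12(a^2c^2-bc^2),\\
b^2d&\sim ab^2c-2bc^2, & a^4d&\sim a^5c-4a^3bc,\\
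a^2bd&\sim a^3bc-2ab^2c-a^2c^2 .
\end{align*}

Define $I_1:=\la a^2\ra$, $I_{k+1}:=-dI_k/dt$, and $N_k:=I_k/S$. The next lemma is proved in Appendix~\ref{app:F}.

\begin{lem}\label{lem:F}
For $k=2,3,4$ we have $I_k=\la F_k\ra$, where
\begin{align*}
F_2&:=b^2-\gamma a^2b,\\
F_3&:=c^2+(2-2\gamma)b^3-3\gamma a^2b^2+\gamma^2a^4b,\\
F_4&:=d^2+(12-16\gamma)bc^2-4\gamma a^2c^2+(6-13\gamma+8\gamma^2)b^4\\
&\qquad+(8\gamma^2-12\gamma)a^2b^3+6\gamma^2a^4b^2-\gamma^3a^6b .
\end{align*}
\end{lem}

Replacing $(X,t)$ by $(\ell X,\ell^2t)$ multiplies $N_k$ and $\partial_t^kh_\alpha$ by $\ell^{-2k}$. We therefore \emph{assume that $N_1=1$ at the time under consideration}, so that $\E[a^2]=\E[b]=1$. Put
\[
P:=\E[b^2],\qquad Q:=\E[a^2b],\qquad R:=\E[a^2b^2],\qquad T:=\E[a^4b].
\]
Then $N_2=P-\gamma Q$. Also $Q=\frac13\E[a^4]$ and $T=\frac15\E[a^6]$ are nonnegative. The variance of $b-\kappa a^2$ under $\E$ is $P-(2\kappa-3\kappa^2)Q-(1-\kappa)^2$. Taking $\kappa=0,\frac16,\frac13$ yields
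\begin{equation}\label{eq:var}
P\ge1,\qquad P-\tfrac14Q\ge\tfrac{25}{36},\qquad P-\tfrac13Q\ge\tfrac49 .
\end{equation}

\section{First-order Derivative}\label{sec:1}

Taking $f=1$ in \eqref{eq:rules} gives $dS/dt=-\gamma I_1$. Hence, for $\alpha\ne1$,
\begin{equation}\label{eq:first}
\partial_th_\alpha(p)=\tfrac\lambda2N_1\ge0 .
\end{equation}
For $\alpha=1$ this is de Bruijn's identity. It follows by integrating $\frac d{dt}\frac{1-S}{\alpha-1}=\frac\lambda2I_1$ between two times and letting $\alpha\downarrow1$, with monotone convergence on the left and dominated convergence on the right. Finally, convolution with a probability density cannot increase $\sup_xp$. This proves Statement 1.

Since $dN_k/dt=-N_{k+1}+\gamma N_1N_k$, differentiating \eqref{eq:first} gives $(-1)^{k-1}\partial_t^kh_\alpha(p)=\frac\lambda2K_k$, where, at $N_1=1$,
\begin{align*}
K_2&=N_2-\gamma,\\
K_3&=N_3-3\gamma N_2+2\gamma^2,\\
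K_4&=N_4-4\gamma N_3-3\gamma N_2^2+12\gamma^2N_2-6\gamma^3 .
\end{align*}

\section{Second-order Derivative}

If $\alpha\le3$, then $\gamma\le\frac13$. By \eqref{eq:var}, $K_2\ge P-\frac13Q-\frac13\ge\frac19$. This proves Statement 2.

\section{Third-order Derivative}\label{sec:3}

For $\nu\in\mathbb R$, let $U:=c-(1+\lambda)ab+\nu a^3$. Expanding gives
\begin{equation}\label{eq:U}
\begin{aligned}
N_3&=\E[U^2]+(6\nu-2+3\gamma-4\gamma^2)R+(\gamma^2+2\lambda\nu-5\nu^2)T,\\
-\E[aU]&=P-(3\nu-\lambda)Q .
\end{aligned}
\end{equation}
Choose $\nu=(2-3\gamma+4\gamma^2)/6$, which removes $R$. The coefficient of $T$ becomes
\[
\frac{(1-4\gamma)(4-8\gamma-\gamma^2+20\gamma^3)}{36}=\frac{(2-\alpha)(9\alpha^3-12\alpha^2+29\alpha-10)}{144\alpha^4}.
\]
Thus $N_3\ge\E[U^2]$ for $\alpha\in[\beta_0,2]$.

If $\beta_0\le\alpha\le1$, then $\gamma\le0$ and $N_2,N_3\ge0$, so every term of $K_3$ is nonnegative.

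If $1\le\alpha\le2$, then $0\le\gamma\le\frac14$, and \eqref{eq:var} gives $N_2\ge\frac{25}{36}>2\gamma$. Moreover, $-\E[aU]=N_2+\frac\gamma2(1-4\gamma)Q\ge N_2$. Since $\E[a^2]=1$, the Cauchy--Schwarz inequality gives $N_3\ge N_2^2$. Therefore $K_3\ge(N_2-\gamma)(N_2-2\gamma)\ge0$. This proves Statement 3.

\section{Fourth-order Derivative}\label{sec:4}

\subsection{Two squares at one order}

Let $\alpha_0:=250/269<0.93$, which corresponds to $\gamma_0=-0.038$. Write $F_k^0$ for $F_k$ at $\gamma=\gamma_0$, and set
\begin{align*}
W&:=d-2.768\,ac-2.46\,b^2+2.515\,a^2b-0.1837\,a^4,\\
V&:=ac-2.5\,a^2b+0.466\,a^4,\qquad\qquad\Phi:=W+b-\tfrac12a^2 .
\end{align*}

\begin{lem}\label{lem:sos}
We have $F_4^0\succeq0$ and $F_4^0-2F_3^0+F_2^0\succeq\Phi^2-0.17a^4-0.054a^6$.
\end{lem}
\begin{IEEEproof}
For any $W=d-w_1ac-w_2b^2+w_3a^2b-w_4a^4$,
\begin{align*}
W^2\sim{}&d^2+(w_1+4w_2)bc^2+(w_1^2-w_1-2w_3)a^2c^2+\big(w_2^2+\tfrac43w_3-\tfrac23w_2(w_1-1)\big)b^4\\
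&+\big(\tfrac23w_2(w_1-1)+w_3(3w_1-2w_2-\tfrac{13}3)-12w_4\big)a^2b^3\\
&+\big(w_3(1-w_1+w_3)+w_4(14-10w_1+2w_2)\big)a^4b^2+w_4(2w_1-2-2w_3+7w_4)a^6b .
\end{align*}
Similarly, $V^2\sim a^2c^2+7.5a^2b^3-0.91a^4b^2+0.122092a^6b$. This gives the following coefficients. The first three rows are exact, and the others are accurate to $10^{-6}$.
\[
\begin{array}{c|rrr|r}
 & F_4^0 & W^2 & 0.288V^2 & F_4^0-W^2-0.288V^2\\\hline
d^2 & 1 & 1 & 0 & 0\\
bc^2 & 12.608 & 12.608 & 0 & 0\\
a^2c^2 & 0.152 & -0.136176 & 0.288 & 0.000176\\
b^4 & 6.505552 & 6.505413 & 0 & 0.000139\\
a^2b^3 & 0.467552 & -1.692453 & 2.16 & 0.000005\\
a^4b^2 & 0.008664 & 0.269493 & -0.26208 & 0.001251\\
a^6b & 0.000055 & -0.038228 & 0.035162 & 0.003120
\end{array}
\]
Since $a^6b\sim a^8/7$ and $2|a^2b^3|\le b^4+a^4b^2$, we obtain $F_4^0\succeq W^2+0.288V^2$. This proves the first claim.

For the second claim, we have $(b-\frac12a^2)^2\sim b^2-\frac14a^2b$ and
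\[
W(2b-a^2)\sim-2c^2-4.152b^3+1.418a^2b^2-0.1959a^4b,\qquad Va^2\sim-3a^2b^2+0.83a^4b .
\]
Together with $F_4^0\succeq W^2+0.288V^2$, these give
\[
F_4^0-2F_3^0+F_2^0-\Phi^2-0.288(V+0.96a^2)^2\succeq0.01288a^2b^2-0.2659448a^4b-0.5082624a^2b .
\]
It remains to use $a^4b\sim a^6/5$ and $a^2b\sim a^4/3$.
\end{IEEEproof}

\subsection{Changing the order}

Let $\alpha_0<\alpha<2$, $\delta:=2-\alpha$, and $\delta_0:=2-\alpha_0$. Consider polynomials $f$ whose monomials have degree at least two. Let $f_s$ be $f$ evaluated at $-\alpha_0\log(p+s)$ in place of $u$, and define
\[
[f]:=\frac{\alpha^2}{\alpha_0^2\,\mathrm B(\delta,\delta_0-\delta)}\int\!\!\int_0^\infty f_s\,(p+s)^{\alpha_0}s^{\alpha-\alpha_0-1}\,ds\,dx ,
\]
where $\mathrm B$ is the beta function. Put $\tau:=p/(p+s)$. Since $p_j/(p+s)=\tau\bar p_j$, the function $f_s$ is a polynomial in the variables $\tau\bar p_j$, again with monomials of degree at least two. Changing variables from $s$ to $\tau$ gives
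\begin{equation}\label{eq:beta}
[f]=\int p^\alpha\,\Et\Big[\Big(\frac{\alpha}{\alpha_0\tau}\Big)^2f_s\Big]dx ,
\end{equation}
where $\tau$ now has the $\mathrm{Beta}(\delta,\delta_0-\delta)$ distribution. Its moments are $\Et[\tau^j]=(\delta)_j/(\delta_0)_j$, with $(\delta)_j:=\delta(\delta+1)\cdots(\delta+j-1)$.

\begin{lem}\label{lem:shift}
If $f\succeq g$, then $[f]\ge[g]$. Moreover, $I_k=[F_k^0]$ for $k=2,3,4$. In particular, $N_4\ge0$ for all $\alpha\in(\alpha_0,2)$.
\end{lem}
\begin{IEEEproof}
Locally uniformly in $(x,t)$, the integrand defining $[f]$ and its $(x,t)$-derivatives are $O(s^{\alpha-\alpha_0-1})$ as $s\to0$ and $O(s^{\alpha-3})$ as $s\to\infty$. So $\partial_x$ and $\partial_t$ commute with $\int ds$. By \eqref{eq:beta}, Lemma~\ref{lem:dom} applies to the remaining integral over $x$.

Each $p+s$ is a positive solution of the heat equation. Hence the proof of Lemma~\ref{lem:rules} applies to $[\,\cdot\,]$, with $\alpha_0$ in place of $\alpha$. The first rule in \eqref{eq:rules} gives the first claim. Next, $a_s=-\alpha_0\tau\bar p_1$, so \eqref{eq:beta} shows that $[a^2]=\alpha^2\int p^\alpha\bar p_1^2dx=I_1$ at all times. The proof of Lemma~\ref{lem:F} applies \eqref{eq:rules} only to monomials of degree at least two, and therefore gives $I_k=[F_k^0]$. The last claim follows from Lemma~\ref{lem:sos}.
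\end{IEEEproof}

For $\alpha>1$ we need more than $N_4\ge0$, and we obtain it from the dependence of $\Phi_s$ on $\tau$. Let
\[
\pi_2(\gamma):=(1-4\gamma)(2-6\gamma),\qquad\pi_4(\gamma):=\pi_2(\gamma)(3-8\gamma)(4-10\gamma),
\]
so that $\pi_j=\lambda^j(\delta)_j$.

\begin{lem}\label{lem:key}
For $1\le\alpha<2$,
\[
N_4-2N_3+N_2\ge\gamma(1-4\gamma)\E[Y^2]-\frac{\pi_2}5Q-\frac{\pi_4}{135}T ,
\]
where $Y:=\frac43ac+\frac23b^2+\frac12a^2-y_1a^2b+y_2a^4$, and $y_1,y_2$ are the polynomials in $\gamma$ given by \eqref{eq:y} below.
\end{lem}
\begin{IEEEproof}
We apply Lemma~\ref{lem:shift} to the second claim of Lemma~\ref{lem:sos}. By \eqref{eq:beta}, $[a^{j+2}]=\la a^{j+2}\ra\,\pi_j(\gamma)/\pi_j(\gamma_0)$ for $j=2,4$. As $\pi_2(\gamma_0)>2.56$ and $\pi_4(\gamma_0)>37$,
\[
[0.17a^4+0.054a^6]\le S\Big(\frac{\pi_2}5Q+\frac{\pi_4}{135}T\Big).
\]
It remains to bound $[\Phi^2]=\int p^\alpha\,\Et[\phi^2]dx$ from below, where $\phi:=\alpha\Phi_s/(\alpha_0\tau)$.

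With $z_j:=\tau\bar p_j$, the first four derivatives of $\log(p+s)$ are
\[
z_1,\qquad z_2-z_1^2,\qquad z_3-3z_1z_2+2z_1^3,\qquad z_4-4z_1z_3-3z_2^2+12z_1^2z_2-6z_1^4 .
\]
Substituting them into $\Phi$ gives
\[
\phi/\alpha=-\bar p_4-\bar p_2+\delta_0\tau\big(\tfrac43\bar p_1\bar p_3+\tfrac23\bar p_2^2+\tfrac12\bar p_1^2\big)-e_2\tau^2\bar p_1^2\bar p_2+e_3\tau^3\bar p_1^4 ,
\]
where
\[
e_2=12-13.224\alpha_0+2.515\alpha_0^2,\qquad e_3=6-7.996\alpha_0+2.515\alpha_0^2-0.1837\alpha_0^3 .
\]
From the moments of $\tau$,
\[
\Var\tau=\frac{\delta(\delta_0-\delta)}{\delta_0^2(\delta_0+1)},\qquad\frac{\Cov(\tau^j,\tau)}{\Var\tau}=j\,\frac{(\delta+1)_{j-1}}{(\delta_0+2)_{j-1}} .
\]
Also $\bar p_1=-\lambda a$, $\bar p_2=-\lambda b+\lambda^2a^2$, and $\bar p_3=-\lambda c+3\lambda^2ab-\lambda^3a^3$. Hence $\Cov(\phi,\tau)=\lambda\delta_0Y\Var\tau$, with
\begin{equation}\label{eq:y}
y_1:=\tfrac{16}3\lambda-g_2(3\lambda-1),\qquad y_2:=2\lambda^2-g_2\lambda(3\lambda-1)+g_3(3\lambda-1)(4\lambda-1),
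\end{equation}
where $\lambda=1-2\gamma$ and
\[
g_2:=\frac{2e_2}{\delta_0(\delta_0+2)}=1.1451229\ldots,\qquad g_3:=\frac{3e_3}{\delta_0(\delta_0+2)(\delta_0+3)}=0.1330675\ldots
\]
By the Cauchy--Schwarz inequality in $\tau$,
\[
\Et[\phi^2]\ge\frac{\Cov(\phi,\tau)^2}{\Var\tau}=\frac{(2-\alpha)(\alpha-\alpha_0)}{\alpha^2(3-\alpha_0)}Y^2\ge\frac{(2-\alpha)(\alpha-1)}{2\alpha^2}Y^2=\gamma(1-4\gamma)Y^2 .
\]
The last inequality holds because $2(\alpha-\alpha_0)-(3-\alpha_0)(\alpha-1)=(1-\alpha_0)(3-\alpha)\ge0$.
\end{IEEEproof}

\section{Proof of Statement 4 of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Case of $0.93\le\alpha\le1$}

Here $\gamma\le0$, so $N_2\ge0$. Also $N_3\ge0$ by Section~\ref{sec:3}, and $N_4\ge0$ by Lemma~\ref{lem:shift}. Thus every term of $K_4$ is nonnegative.

\subsection{Case of $1<\alpha\le16/9$}

Here $0<\gamma\le\frac7{32}$, so $1-4\gamma\ge\frac18$. Lemma~\ref{lem:key} gives
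\begin{equation}\label{eq:K4}
K_4\ge2\lambda N_3+\frac\gamma8\E[Y^2]-3\gamma N_2^2-(1-12\gamma^2)N_2-6\gamma^3-\frac{\pi_2}5Q-\frac{\pi_4}{135}T .
\end{equation}

\emph{Step 1: Bounding the first two terms.} Let
\[
\Theta:=R-\tfrac15T=\E\big[a^2(b-\tfrac15a^2)^2\big]\ge0 .
\]
Take $\nu=\lambda/3$ in \eqref{eq:U}. Then $\E[aU]=-P$, so $\E[U^2]\ge P^2$ and
\begin{equation}\label{eq:N3}
N_3\ge P^2-\gamma(1+4\gamma)\Theta+\frac{29\lambda^2-9}{180}T .
\end{equation}
Next, put $y_3:=\frac43-y_1+3y_2$ and $y_4:=\frac25y_1-2y_2-\frac4{15}$. Integration by parts gives
\begin{align*}
\E[Y]&=-\tfrac23P+y_3Q+\tfrac12,\\
\E[Yb]&=(\tfrac23-y_1)R+y_2T+\tfrac12Q,\\
\E[Ya^2]&=-\tfrac{10}3R+(\tfrac43-y_1+5y_2)T+\tfrac32Q .
\end{align*}
Let $\psi:=b+\frac15a^2-\frac65$, so that $\E[\psi^2]=P+0.52Q-1.44$. Since $\frac18Y^2\ge-Y\psi-2\psi^2$,
\begin{equation}\label{eq:Y}
\tfrac18\E[Y^2]\ge y_1\Theta+y_4T+(1.2y_3-1.84)Q-2.8P+3.48 .
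\end{equation}
By \eqref{eq:y}, with each coefficient accurate to $10^{-4}$,
\begin{align*}
y_1&\approx3.0431-3.7959\gamma,\\
y_3&\approx-0.1853+0.5767\gamma+1.9373\gamma^2,\\
y_4&\approx-0.0658+0.6278\gamma-1.2915\gamma^2 .
\end{align*}
Consequently, on $[0,\frac7{32}]$,
\[
y_1\ge3-4\gamma,\qquad y_3\ge\gamma-0.21,\qquad y_4\ge\tfrac13\gamma-\tfrac1{15}.
\]
The second bound holds because the difference has negative discriminant, and the third because $1.2916\gamma<0.294$.

\emph{Step 2: Discarding $\Theta$ and $T$.} Insert \eqref{eq:N3} and \eqref{eq:Y} into \eqref{eq:K4}, and put $\theta:=1-4\gamma\in[\frac18,1]$. The coefficient of $\Theta$ is
\[
\gamma\big(y_1-2\lambda(1+4\gamma)\big)\ge\gamma\theta^2\ge0 .
\]
The coefficient of $T$ is at least
\[
\frac{\lambda(29\lambda^2-9)}{90}+\frac{\gamma(5\gamma-1)}{15}-\frac{\pi_4}{135}
=\frac{-4+29\theta+\frac{226}3\theta^2-\frac{85}3\theta^3-40\theta^4}{720}
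\ge\frac{\theta(29+75\theta-69\theta^2)-4}{720}.
\]
This is positive, since the concave function $29+75\theta-69\theta^2$ is at least $35$ at both ends of $[\frac18,1]$. We may therefore drop $\Theta$ and $T$. Finally,
\[
\tfrac15\pi_2-1.2\gamma y_3\le0.4-2.548\gamma+3.6\gamma^2\le0.4-1.75\gamma .
\]
We arrive at $K_4\ge G(\gamma)$, where
\begin{align*}
G(\gamma):={}&(2-4\gamma)P^2-3\gamma(P-\gamma Q)^2-(1-12\gamma^2)(P-\gamma Q)-6\gamma^3\\
&-0.4Q+\gamma(3.48-2.8P-0.09Q).
\end{align*}

\emph{Step 3: Positivity of $G$.} By \eqref{eq:var}, $P\ge1$ and $0\le Q\le4P-2.75$. For fixed $P,Q$ in this region and $0\le\gamma\le0.22$,
\begin{align*}
\frac{dG}{d\gamma}&=-(2P-3\gamma Q-6\gamma)^2-3P^2-2.8P+0.91Q+3.48+18\gamma^2\\
&\le-3P^2+0.84P+0.9775+18\gamma^2<0 .
\end{align*}
As $\frac7{32}<0.22$, rounding the coefficients of $G(0.22)$ down gives
\[
K_4\ge G(0.22)\ge0.46P^2+0.29PQ-0.032Q^2-1.036P-0.328Q+0.7 .
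\]
The right side is concave in $Q$. At $Q=0$ and at $Q=4P-2.75$ it equals, respectively,
\[
0.46P^2-1.036P+0.7\qquad\text{and}\qquad1.108P^2-2.4415P+1.36 .
\]
Both quadratics have negative discriminant. Hence $K_4>0$, and the proof of Theorem~\ref{thm:main} is complete.\hfill\IEEEQED

\appendices

\section{Proof of Lemma~\ref{lem:dom}}\label{app:dom}

Similar estimates appear in \cite{CG,WYG,Sun}. Let $t$ range over $[t_0,t_1]$, with $t_0>0$. Choose $t_2>t_1$ such that $q:=p(\cdot,t_2)$ satisfies $\int q^\alpha dx<\infty$. This is automatic for $\alpha\ge1$, and possible by our convention for $\alpha<1$. Below, $C$ denotes constants independent of $x$ and $t$.

We have $\partial_x^j\varphi_t=H_j\varphi_t$ for a polynomial $H_j$, and $|H_j|^m\varphi_t\le C\varphi_{t_2}$ for each $m\ge0$. The case $m=0$ gives $p\le Cq$. For $m\ge1$, Jensen's inequality gives
\[
|\bar p_j|^m\le\frac{\mathbb E\big[(|H_j|^m\varphi_t)(x-X)\big]}{p}\le C\,\frac qp .
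\]
If $M$ is a monomial of degree $n$, take $m\ge\max(1,n/\alpha)$. Then $|M|\le C(q/p)^{n/m}\le C(q/p)^\alpha$, that is, $p^\alpha|M|\le Cq^\alpha$.\hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:F}}\label{app:F}

We apply Lemma~\ref{lem:rules} with $\lambda=1-2\gamma$. The terms $a^2b$ and $a^4b$ are differentiated in the equivalent forms $a^4/3$ and $a^6/5$. This gives
\begin{align*}
\tfrac d{dt}\la a^2\ra&=\la-b^2+\gamma a^2b\ra,\\
\tfrac d{dt}\la b^2\ra&=\la-c^2-(2-2\gamma)b^3+\gamma a^2b^2\ra,\\
\tfrac d{dt}\la a^2b\ra&=\la-2a^2b^2+\gamma a^4b\ra,\\
\tfrac d{dt}\la c^2\ra&=\la-d^2-(6-10\gamma)bc^2+\gamma a^2c^2\ra,\\
\tfrac d{dt}\la b^3\ra&=\la-3bc^2-(3-4\gamma)b^4+\gamma a^2b^3\ra,\\
\tfrac d{dt}\la a^2b^2\ra&=\la-a^2c^2+\tfrac13b^4-(\tfrac{10}3-2\gamma)a^2b^3+\gamma a^4b^2\ra,\\
\tfrac d{dt}\la a^4b\ra&=\la-3a^4b^2+\gamma a^6b\ra .
\end{align*}
The first line yields $F_2$, the next two yield $F_3$, and the last four yield $F_4$.\hfill\IEEEQED

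\end{document}
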